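# A short proof of Feireisl's non-uniqueness theorem for the compressible Euler system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl proved that every positive $C^1$ density with small gradient can be paired with a bounded initial velocity so that the barotropic Euler system has infinitely many global admissible weak solutions. We give a short, self-contained proof, including all the convex integration. It starts from a constant subsolution and uses one iteration in $L^2$. It applies to every positive continuous density, in every dimension $N\ge2$.

## 1. Introduction

On the torus $\Omega=(\mathbb R/2\mathbb Z)^N$, consider the Euler system with its local energy inequality:

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=0, \tag{1}$$

$$\partial_tE+\operatorname{div}\big((E+p(\rho))u\big)\le0. \tag{2}$$

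Here $E=\frac12\rho|u|^2+P(\rho)$ and $P(\rho)=\rho\int_1^\rho p(s)s^{-2}\,ds$.

Given data $(\rho_0,u_0)$ with energy density $E_0$, a bounded pair $(\rho,u)$ on $(0,\infty)\times\Omega$ is a *global admissible weak solution* if

$$
\begin{aligned}
&\iint\big(\rho\,\partial_t\varphi+\rho u\cdot\nabla\varphi\big)+\int\rho_0\,\varphi(0)=0,\\
&\iint\big(\rho u\,\partial_t\varphi+(\rho u\otimes u+p(\rho)I)\nabla\varphi\big)+\int\rho_0u_0\,\varphi(0)=0,\\
&\iint\big(E\,\partial_t\varphi+(E+p(\rho))u\cdot\nabla\varphi\big)+\int E_0\,\varphi(0)\ge0
\end{aligned} \tag{3}
$$

for all $\varphi\in C_c^\infty([0,\infty)\times\Omega)$, with $\varphi\ge0$ in the last line.

This is the notion used in [F]. Indeed, the fluxes are bounded, so the integrals of $\rho$ and $\rho u$ against a smooth function of $x$ agree a.e. with Lipschitz functions of $t$. After a change on a null set of times, $\rho$ and $\rho u$ are therefore weakly continuous. The first two identities then hold on every $[0,\tau]$ with the boundary term at $\tau$, as written in [F].

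The main theorem of [F], Theorem 1.1 of the arXiv version, is the following.

> **Feireisl's theorem.** Let $N\in\{2,3\}$ and $p\in C[0,\infty)\cap C^1(0,\infty)$, with $p(0)=0$ and $p'>0$. Given $0<\underline\rho\le\overline\rho$, there is $\varepsilon>0$ with the following property. If $\rho_0\in C^1(\Omega)$, $\underline\rho\le\rho_0\le\overline\rho$ and $\sup|\nabla\rho_0|<\varepsilon$, then for some $u_0\in L^\infty(\Omega;\mathbb R^N)$ there are infinitely many global admissible weak solutions.

We prove a statement that contains it, with $\varepsilon$ arbitrary.

**Theorem 1.** *Let $N\ge2$, let $p\in C(0,\infty)$, and let $\rho_0\in C(\Omega)$ be positive. There is $u_0\in L^\infty(\Omega;\mathbb R^N)$ for which there is a continuum of global admissible weak solutions, all with $\rho(t,\cdot)=\rho_0$.*

*Each solution in this family agrees up to some time with another one whose total energy is strictly smaller afterwards.*

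The last sentence shows that none of these solutions satisfies the principle of maximal dissipation. It is the counterpart of [F, Corollary 1.1]. A short additional argument, not needed for Theorem 1, gives energy conservation and immediate branching.

**Theorem 2.** *Under the same hypotheses, there are $u_0\in L^\infty(\Omega;\mathbb R^N)$ and a family of global solutions with $\rho(t,\cdot)=\rho_0$ and equality throughout (3), such that infinitely many of them are distinct on $(0,T)\times\Omega$ for every $T>0$.*

### Previous results

De Lellis and Székelyhidi [DS1, DS2] found the first bounded data with infinitely many admissible solutions. Their density is piecewise constant. Chiodaroli [C] treated every positive $C^1$ density for a short time, and Feireisl [F] obtained global solutions when the gradient is small. Luo, Xie and Xin [LXX] removed the smallness assumption and allowed piecewise Lipschitz densities. Giri and Kwon [GiK] constructed Hölder continuous solutions on finite time intervals for smooth densities and $N=3$.

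Recently, Boutros, Markfelder and Titi [BMT, §1.2.2] rederived Feireisl's theorem, with the smallness assumption, from a general framework for weakly continuous solutions. That framework has one convex integration theorem to produce solutions and another to produce initial data. Boutros and Markfelder [BM] used both to prove that data with infinitely many global admissible solutions are dense, for a range of power-law pressures.

### What is new

The main contribution is the proof. Its key observation is that, once the energy flux is treated as an unknown, the constant state

$$\text{momentum}=0,\qquad \text{momentum flux}=\lambda I,\qquad \text{energy flux}=0$$

is a strict subsolution over *any* positive continuous density, provided $\lambda>\max p(\rho_0)$. This state is stationary, so the resulting solutions can be translated in time and concatenated. We also give a short formula, (6), for the required localized waves in all dimensions.

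| Step in [F] | Here |
|---|---|
| Time-dependent density, Helmholtz decomposition, Poisson equation | Not needed: the subsolution is constant |
| Differential inequality for the kinetic energy, requiring smallness | Not needed: the energy equation is one of the linear constraints |
| Variable-coefficient oscillatory lemma, quoted from another paper | A perturbation step proved in full |
| Baire category in $C_{\rm weak}([0,T];L^2)$ | An almost orthogonal series in $L^2$ |
| A second iteration to construct the initial data ([F, Theorem 1.2]) | Not needed: we start at a Lebesgue time |

To my knowledge, the statements for merely continuous densities are also new. The only outside results used are textbook ones: the supporting hyperplane theorem, Carathéodory's theorem on convex hulls, Vitali's covering theorem, the Riemann–Lebesgue lemma, and Lebesgue's differentiation theorem for Banach-valued functions.

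Several ideas are borrowed, although none is used as a black box.

- The general method, third-order potentials, and the argument for Lemma 3(c) come from [DS1, DS2].
- Treating the energy flux as an unknown is due to Gebhard and Kolumbán [GeK] and, for compressible flow, to Markfelder [M]. Our differential inclusion is that of [M, BM].
- Balancing the pressure by kinetic energy is familiar for piecewise constant densities [DS2, LXX].
- Almost orthogonal increments appear, at a single time, in [F, §4.1].
- Choosing the data by a generic time shift and branching later is a device of Chen, Vasseur and Yu [CVY].

## 2. Two lemmas

From now on, $\rho$, $p$ and $P$ denote the continuous functions $\rho_0(x)$, $p(\rho_0(x))$ and $P(\rho_0(x))$.

Let $Z=\mathbb R^N\times\mathbb R^{N\times N}_{\rm sym}\times\mathbb R^N$ with its Euclidean structure, and let $n=\dim Z$. For $x\in\Omega$ and $v\in\mathbb R^N$, put

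$$\Phi_x(v)=\Big(\rho v,\ \ \rho v\otimes v+pI,\ \ \big(\tfrac12\rho|v|^2+P+p\big)v\Big)\in Z.$$

If $(m,S,F)=\Phi_x(u)$, then $E-\frac12\operatorname{tr}S=P-\frac N2p$ does not depend on time. Hence $(\rho,u)$ satisfies (1), and (2) with equality, exactly when $(m,S,F)$ solves the linear system

$$\operatorname{div}m=0,\qquad \partial_tm+\operatorname{div}S=0,\qquad \tfrac12\partial_t\operatorname{tr}S+\operatorname{div}F=0. \tag{L}$$

Fix a constant $\lambda>\max_\Omega p$ and define

$$z_\lambda=(0,\lambda I,0),\qquad r(x)=\sqrt{(N+2)(\lambda-p)/\rho},\qquad M=\max_\Omega r,$$

$$K_x=\{\Phi_x(v):|v|\le M\},\qquad U_x=\operatorname{int}\operatorname{conv}K_x .$$

**Lemma 3 (geometry).**

(a) *The set $\mathcal U=\{(x,z):z\in U_x\}$ is bounded and open in $\Omega\times Z$.*

(b) *$z_\lambda\in U_x$ for every $x$.*

(c) *For each $z\in U_x$ there is a vector $\bar z=\theta\,(\Phi_x(a)-\Phi_x(b))$, with $\theta\ge0$ and $a,b\in\mathbb R^N$, such that*

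$$z+[-1,1]\,\bar z\subset U_x,\qquad \operatorname{dist}(z,K_x)\le2n|\bar z|.$$

*Proof.* (a) The set $K_x$ is the image of the fixed compact set $\{(v,v\otimes v,\frac12|v|^2v):|v|\le M\}$ under the affine bijection

$$A_x(m,S,F)=\big(\rho m,\ \rho S+pI,\ \rho F+(P+p)m\big).$$

Thus $U_x=A_xU$ for a fixed bounded open set $U$. Both $A_x$ and $A_x^{-1}$ depend continuously on $x$, which gives (a).

(b) The mean of $v\otimes v$ over the ball $|v|\le r$ is $r^2I/(N+2)$, and the first and third components of $\Phi_x$ are odd. So $z_\lambda$ is the mean of $\Phi_x$ over the ball $|v|\le r(x)$.

Suppose $z_\lambda\notin U_x$. By the supporting hyperplane theorem there is a nonzero $\ell=(\ell_1,\ell_2,\ell_3)\in Z$ such that

$$q(v):=\ell\cdot(\Phi_x(v)-z_\lambda)\ge0\qquad\text{for }|v|\le M.$$

The polynomial $q$ has mean zero on $|v|\le r(x)$, so it vanishes identically. Its cubic part gives $\ell_3=0$, its quadratic part gives $\ell_2=0$, and then its linear part gives $\ell_1=0$. This is a contradiction.

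(c) By Carathéodory's theorem, $z=\sum_{i=0}^n\theta_iz_i$ is a convex combination of points $z_i\in K_x$. Label them so that $\theta_0$ is the largest weight. Since

$$z-z_0=\sum_{i=1}^n\theta_i(z_i-z_0),$$

there is $i\ge1$ for which $\bar z=\frac12\theta_i(z_i-z_0)$ satisfies $2n|\bar z|\ge|z-z_0|\ge\operatorname{dist}(z,K_x)$. Because $\theta_i\le\theta_0$, both points $z\pm2\bar z$ lie in $\operatorname{conv}K_x$. Since $z$ is an interior point of this convex set, so is every point of $z+[-1,1]\bar z$. ∎

Any two velocities at the same density can be joined by a moving vortex sheet. The next lemma localizes the corresponding plane wave.

**Lemma 4 (waves).** *Let $\bar z=\theta\,(\Phi_{x_0}(a)-\Phi_{x_0}(b))$ and $\chi\in C_c^\infty(\mathbb R\times\mathbb R^N)$. There are a nonzero linear function $\psi(t,x)$ and smooth solutions $\omega_k$ of* (L), *supported in $\operatorname{supp}\chi$, such that*

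$$\omega_k=\chi\,\bar z\,\sin(k\psi)+O(1/k)\quad\text{uniformly as }k\to\infty. \tag{4}$$

*In particular, $\omega_k\rightharpoonup0$ in $L^2$ and $\|\omega_k\|_{L^2}^2\to\frac12|\bar z|^2\int\chi^2$.*

*Proof.* Write $\bar z=(\bar m,\bar S,\bar F)$ and $c=(a+b)/2$. We have

$$a\otimes a-b\otimes b=(a-b)\otimes c+c\otimes(a-b),$$

$$(a\otimes a-b\otimes b)c=\tfrac12\big(|a|^2a-|b|^2b\big)+\tfrac12(a\cdot b)(a-b).$$

With the constant $\beta=\frac{P+p}{\rho}(x_0)-\frac12a\cdot b$, these identities give

$$\bar S=\bar m\otimes c+c\otimes\bar m,\qquad \bar F=\bar Sc+\beta\bar m. \tag{5}$$

Let $D=\partial_t+c\cdot\nabla$. For any smooth vector field $g(t,x)$ with $\operatorname{div}g=0$, set

$$m=\Delta g,\qquad S=m\otimes c+c\otimes m-D(\nabla g+\nabla g^{T}),\qquad F=Sc+\beta m. \tag{6}$$

This triple solves (L), because $\operatorname{div}m=0$ and

$$\operatorname{div}S=(c\cdot\nabla)m-Dm=-\partial_tm,$$

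$$\tfrac12\operatorname{tr}S=c\cdot m,\qquad \operatorname{div}F=c\cdot\operatorname{div}S=-\partial_t(c\cdot m).$$

Since $N\ge2$, there is a unit vector $\xi\perp\bar m$. Take

$$\psi=\xi\cdot(x-tc),\qquad \phi=k^{-3}\chi\cos(k\psi),\qquad g=(\xi\cdot\nabla\phi)\,\bar m-(\bar m\cdot\nabla\phi)\,\xi.$$

Then $\operatorname{div}g=0$. Let $\omega_k$ be the triple (6). Its entries are linear combinations of third derivatives of $\phi$, and each term in which a derivative falls on $\chi$ is $O(1/k)$. Using $\nabla\psi=\xi\perp\bar m$ and $D\psi=0$, we get

$$m=\chi\,\bar m\sin(k\psi)+O(1/k),\qquad D\nabla g=O(1/k).$$

Comparing (6) with (5) gives (4). The last assertions follow from the Riemann–Lebesgue lemma. ∎

## 3. The building block

**Proposition 5.** *Let $\lambda>\max_\Omega p$ and $Q=J\times V$, where $J$ is a bounded open interval and $V\subset\Omega$ is open. There is a measurable $u:Q\to\mathbb R^N$ with $|u|\le M$ such that*

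$$w=\mathbf 1_Q\,\big(\Phi_x(u)-z_\lambda\big)$$

*solves* (L) *in distributions on all of $\mathbb R\times\Omega$. Moreover,*

$$\int_V\rho|u(t,x)|^2\,dx=N\int_V(\lambda-p)\,dx\qquad\text{for a.e. }t\in J. \tag{7}$$

*Proof.* Norms and inner products are those of $L^2(Q)$. Let $X$ be the set of solutions $w\in C_c^\infty(Q;Z)$ of (L) such that $z_\lambda+w(t,x)\in U_x$ everywhere. By Lemma 3, $X$ contains $0$ and is uniformly bounded. For $w\in X$, define the continuous function

$$d_w(t,x)=\operatorname{dist}\big(z_\lambda+w(t,x),K_x\big)=\min_{|v|\le M}\big|z_\lambda+w(t,x)-\Phi_x(v)\big|.$$

**Step 1: perturbation.** We show that for each $w\in X$ there is a sequence $\omega_k\rightharpoonup0$ such that, for all large $k$,

$$w+\omega_k\in X,\qquad \|d_w\|\le9n\|\omega_k\|. \tag{8}$$

We may assume $\|d_w\|>0$. At each point $(t_0,x_0)\in Q$ where $d_w>0$, apply Lemma 3(c) to $z_\lambda+w(t_0,x_0)$ to obtain $\bar z\ne0$. The resulting segment is compact, $\mathcal U$ is open, and $w$ and $d_w$ are continuous. Hence there is $\delta>0$ such that, on every sufficiently small ball $B\subset Q$ centred at $(t_0,x_0)$,

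$$d_w\le3n|\bar z|,\qquad z_\lambda+w(t,x)+s\bar z+\zeta\in U_x\quad\text{whenever }|s|\le1,\ |\zeta|\le\delta. \tag{9}$$

We use only balls small enough to be identified with Euclidean balls.

By Vitali's theorem, finitely many disjoint such balls $B_i$, with vectors $\bar z_i$, carry at least half of $\int_Qd_w^2$. Choose $\chi_i\in C_c^\infty(B_i)$ with $0\le\chi_i\le1$ and $\int\chi_i^2\ge\frac12|B_i|$. Let $\omega_k$ be the sum of the waves that Lemma 4 assigns to the pairs $(\bar z_i,\chi_i)$.

Then $\omega_k\rightharpoonup0$. By (4) and (9), $w+\omega_k\in X$ for large $k$. Finally,

$$\lim_{k\to\infty}\|\omega_k\|^2\ge\frac14\sum_i|\bar z_i|^2|B_i|\ge\frac1{36n^2}\sum_i\int_{B_i}d_w^2\ge\frac{\|d_w\|^2}{72n^2}.$$

Since $72<81$, this proves (8).

**Step 2: iteration.** Start with $w_1=0$. Applying Step 1 with $k$ large enough at each stage, choose $w_{j+1}=w_j+f_j\in X$ with

$$\|d_{w_j}\|\le9n\|f_j\|,\qquad |\langle f_i,f_j\rangle|\le2^{-i-j}\quad\text{for }i<j.$$

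Expanding the square gives, for $l>j$,

$$\Big|\,\|w_l-w_j\|^2-\sum_{i=j}^{l-1}\|f_i\|^2\Big|\le4^{1-j}. \tag{10}$$

Since $X$ is bounded in $L^2$, the case $j=1$ shows that $\sum_i\|f_i\|^2<\infty$. Therefore $\|d_{w_j}\|\to0$ and, by (10) again, $(w_j)$ is Cauchy in $L^2$.

Its limit $w$, extended by zero, solves (L) on $\mathbb R\times\Omega$, because every $w_j$ does. The distance to the compact set $K_x$ is 1-Lipschitz, so $z_\lambda+w\in K_x$ a.e. in $Q$. Let $u$ be the first component of $w$ divided by $\rho$. Then $z_\lambda+w=\Phi_x(u)$ and $|u|\le M$ a.e. in $Q$.

Finally, write $w=(m,S,F)$. By the last equation of (L), $\int_\Omega\operatorname{tr}S\,dx$ is a.e. equal to a constant. The constant is zero, since $w=0$ for $t\notin J$. This is (7). ∎

## 4. Proof of Theorem 1

**Concatenation.** For each $\lambda>\max p$, let $u_\lambda$ and $w_\lambda$ be given by Proposition 5 with $Q=(0,1)\times\Omega$. Fix $\Lambda>\max p$. For $\lambda\in(\max p,\Lambda]$, define the bounded velocity field

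$$v_\lambda(t)=\begin{cases}u_\Lambda(t),&0<t<1,\\ u_\lambda(t-j),&j<t<j+1,\quad j=1,2,\dots\end{cases}$$

Let $\sigma(t)=\Lambda$ for $t<1$ and $\sigma(t)=\lambda$ for $t>1$. Almost everywhere on $(0,\infty)\times\Omega$,

$$\Phi_x(v_\lambda)=\big(0,\sigma(t)I,0\big)+w_\Lambda(t)+\sum_{j\ge1}w_\lambda(t-j).$$

The sum is locally finite, and each $w$-term solves (L). The first term satisfies the first two equations of (L) and contributes $\frac N2\sigma'$ to the third. Hence $(\rho,v_\lambda)$ solves (1) in distributions on $(0,\infty)\times\Omega$, and

$$\partial_tE+\operatorname{div}\big((E+p)v_\lambda\big)=-\tfrac N2(\Lambda-\lambda)\,\delta_{t=1}\le0.$$

**Initial data.** Let $t_0\in(0,1)$ be a Lebesgue point of the map $t\mapsto u_\Lambda(t)\in L^1(\Omega;\mathbb R^N)$. Set

$$u_0=u_\Lambda(t_0),\qquad u^\lambda(t)=v_\lambda(t+t_0).$$

The function $u_0$ is bounded and does not depend on $\lambda$. Each $u=u^\lambda$ satisfies

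$$\lim_{h\downarrow0}\frac1h\int_0^h\|u(t)-u_0\|_{L^1(\Omega)}\,dt=0. \tag{11}$$

Take a smooth function $\eta\ge0$ with $\eta=0$ near $0$ and $\eta=1$ on $[1,\infty)$. Test (1) and (2) with $\eta(t/h)\varphi(t,x)$, and let $h\downarrow0$. Since $u$ is bounded, (11) shows that the terms containing $h^{-1}\eta'(t/h)$ converge to the three initial integrals in (3). Thus $(\rho,u^\lambda)$ is a global admissible weak solution with data $(\rho_0,u_0)$.

**Non-uniqueness.** All the $u^\lambda$ agree for $t<1-t_0$. By (7), the total energy of $u^\lambda$ at almost every later time is

$$\int_\Omega\Big(\tfrac N2(\lambda-p)+P\Big)\,dx.$$

This is strictly increasing in $\lambda$, so the solutions are pairwise distinct. Given $\lambda$, any $\lambda'\in(\max p,\lambda)$ yields a solution with strictly smaller total energy after time $1-t_0$. ∎

This completes the proof of Feireisl's theorem.

*Remark.* At the junction times the weakly continuous representative of the momentum is zero, so the solutions are not strongly continuous there. The definition in [F] allows this, and the solutions constructed there behave in the same way at their junction time $T$.

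## 5. Proof of Theorem 2

Fix one $\lambda>\max p$. Call a field $w$ as in Proposition 5 a *block* on $J\times V$. A time translate of a block is again a block. By the second equation of (L), the momentum of a block has a weakly continuous representative on $\mathbb R$. It vanishes outside $J$, including at the endpoints.

The disjoint slabs $V_j=\{2^{1-j}<x_1<2^{2-j}\}$, $j\ge1$, cover $\Omega$ up to a null set. For each $j$, take a block on $(0,1/j)\times V_j$. Translate it so that an interior Lebesgue time of its velocity becomes $t=0$. It now ends at a time $s_j\in(0,1/j)$. Define $u_0$ on $V_j$ as its velocity at time $0$.

Fill each $(s_j,\infty)\times V_j$ with consecutive blocks of duration $1/j$. All the blocks are uniformly bounded and live on disjoint sets, so their sum $W$ solves (L). For $t>0$ we have $z_\lambda+W=\Phi_x(u)$ a.e., with $|u|\le M$. Hence $(\rho,u)$ satisfies (1), and (2) with equality.

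The limit (11) holds on each $V_j$, and the contribution of $V_j$ is at most $2M|V_j|$. By dominated convergence, (11) holds on $\Omega$. As in Section 4, we obtain (3), now with equality throughout.

For a given $j$, consider the block on $(s_j,s_j+1/j)\times V_j$. By (7), its weakly continuous momentum is nonzero at some interior time $\tau_j$. Replace this one block by two blocks, on

$$(s_j,\tau_j)\times V_j\qquad\text{and}\qquad(\tau_j,s_j+1/j)\times V_j.$$

The preceding argument gives another energy-conserving solution $u^{(j)}$ with the same data. Its momentum in $V_j$ vanishes at time $\tau_j$. By weak continuity, $u^{(j)}$ differs from $u$ on a subset of $(0,2/j)\times V_j$ of positive measure. It equals $u$ in every other slab. The solutions $u^{(j)}$ with $j\ge2/T$ are therefore pairwise distinct on $(0,T)\times\Omega$. ∎
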